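# Cluster Cores and the Order of Clustering Transitions in Networks with Arbitrary Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A natural null model for a clustered network fixes all degrees and gives each triangle a weight $e^\beta$. Simulations by Foster, Foster, Paczuski and Grassberger showed that it clusters through a cascade of hysteretic jumps, which they interpreted as first order transitions. We solve this cascade rigorously for large network size $N$ and every degree distribution of finite mean, including scale-free distributions of infinite variance. Nodes of degree above $3\ln N/\beta-1$ condense into cliques and nodes of lower degree stay unclustered, so each degree $k$ contributes one step. We obtain the exact equation of state and large deviation function of each step. A step is first order if and only if degree $k$ holds a share greater than $2k/(k+1-\sqrt{k-1})^2$ of the link ends at nodes of degree at most $k$. For Erdős–Rényi degrees with mean at most 9, no step is first order. Rewiring nevertheless fails to equilibrate in any polynomial time.

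## I. Introduction

Whether a feature of a network is surprising depends on the ensemble with which it is compared. The usual choice, the uniform ensemble with the observed degrees, has very few triangles. One would therefore like to add clustering to it in a controlled way.

Strauss [1] attached a fugacity to triangles without fixing the degrees, and his model collapses into a dense phase [2]. Milo *et al.* [3] fixed the degrees and penalized deviations from a target number of triangles. Foster *et al.* [4] combined fixed degrees with a triangle fugacity $\beta$ in the *biased rewiring model* (BRM). They solved the case in which all degrees equal 2. In simulations they found one jump for regular graphs of higher degree, and many jumps for Erdős–Rényi and fat-tailed degrees. They traced these jumps to dense "cluster cores" and, because of the strong hysteresis, suggested that all of them are first order transitions.

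Later work has clarified parts of this picture. The degree 2 case was analyzed further in [5], and the decay into dense clusters was studied by numerical, replica and mean-field methods [6–8]. The closest work is that of Aguirre López and Coolen [9]. For bounded degrees they predicted, from a Poisson approximation tested by simulation, that the nodes of largest degree $k$ split off as cliques at $\beta\approx3\ln N/(k+1)$, followed by the lower degrees in descending order. They also expected ergodicity to break down.

On the rigorous side, van der Hoorn, Lippner and Mossel [10] proved that a typical *regular* graph with extensively many triangles consists of cliques and a nearly triangle-free remainder. Their count is accurate up to a factor $e^{O(N)}$, which is the scale on which the order of a transition is decided. Cooper, Dyer and Greenhill [11] treated non-regular degrees under a weak bias, where triangles remain rare.

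Here we treat every degree distribution of finite mean. We prove that the cores appear in order of degree, and that for scale-free degrees this already happens at any fixed $\beta>0$. We then resolve each step exactly. The outcome differs both from the Poisson approximation of [9] and from the interpretation in [4]: a critical point, which we find in closed form, separates first order steps from continuous ones.

Section II gives definitions and three known counting results. Sections III.A and III.B establish the structure of the cores. The equation of state and the criterion for a first order step are in Secs. III.C and III.D. Hysteresis and the model of Milo *et al.* are treated in Secs. III.E and III.F, and Sec. IV concludes.

## II. Background

### A. Degree sequences

We consider simple graphs on $N$ labelled nodes with a prescribed, realizable degree sequence $(d_v)$. There are $n_j$ nodes of degree $j$, $L$ links, and $M=2L$ link ends or *stubs*. Let $V_{\le y}$ be the set of nodes of degree at most $y$, let $M_{\le y}$ count their stubs, and put $M_{>y}=M-M_{\le y}$. Our standing assumption is
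$$
n_j/N\to p_j,\qquad M/N\to\sum_j jp_j\in(0,\infty). \tag{1}
$$
It implies $\lim_{y\to\infty}\limsup_N M_{>y}/N=0$. Nothing further is assumed about the largest degrees.

We call the sequence *scale-free* with exponent $\tau>2$ if the number of nodes of degree above $y$ is $O(Ny^{1-\tau})$ uniformly in $y\ge1$, and is asymptotic to $ANy^{1-\tau}/(\tau-1)$ whenever $1\ll y\le N^{o(1)}$. This corresponds to $p_j\sim Aj^{-\tau}$.

### B. Triangles and cliques

Let $n_\Delta$ be the number of triangles. Of these, $t_v$ contain the node $v$, $t_{uv}$ contain the link $uv$, and $t(U)$ meet the node set $U$. The local clustering coefficient is $t_v/\binom{d_v}2$. We set $\chi_v=1$ if $0<t_v<\binom{d_v}2$, and $\chi_v=0$ otherwise. An *isolated clique* is a connected component that is a complete graph on at least three nodes.

### C. The ensemble and its dynamics

The BRM gives a graph $G$ with the prescribed degrees the probability
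$$
\Pr(G)=e^{\beta n_\Delta(G)}/Z .
$$
We parametrize the bias by the real number $K$ defined by
$$
\beta=\frac{3\ln N}{K+1}. \tag{2}
$$

A rewiring step picks two node-disjoint links uniformly and proposes to exchange their ends. The proposal is rejected if it creates a double link. Otherwise it is accepted with probability $\min(1,e^{\beta\,\delta n_\Delta})$, where $\delta n_\Delta$ is the change in $n_\Delta$. The BRM is stationary for this chain.

### D. Counting graphs

For degrees $r_v$ with sum $2\ell$, put $\mathcal N=(2\ell-1)!!/\prod_v r_v!$. A uniform pairing of the stubs produces each simple graph with these degrees with probability $1/\mathcal N$. We use three facts.

**(a)** There are at most $\mathcal N$ such graphs.

**(b)** (McKay [12].) Suppose all $r_v\le D$, a graph of forbidden links has degrees at most $D$, and $D^4=o(\ell)$. Then $\mathcal Ne^{O(D^2)}$ simple graphs with degrees $r_v$ avoid the forbidden links.

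**(c)** (Bollobás [13].) Suppose the $r_v$ are bounded and the number of nodes with $r_v\ge2$ diverges. Then the numbers of self-links, double links and triangles in the pairing are asymptotically independent Poisson variables with bounded means. In particular, the pairing is simple and triangle-free with probability bounded away from zero.

## III. Results

### A. The degree threshold

An isolated clique of degree $j$ nodes gains $\beta\binom{j+1}3$ in log-weight and costs about $\binom j2\ln N$ in entropy. The two balance at $j=K$. Accordingly, put $t_v^*=\binom{d_v}2$ if $d_v>K$ and $t_v^*=0$ otherwise, and measure departures from this pattern by
$$
\delta_v=\left|\frac1{K+1}-\frac1{d_v+1}\right|\,|t_v-t_v^*|+\frac{\chi_v}{6(d_v+1)} .
$$

**Theorem 1.** *Let $1\le K\le N^{o(1)}$. Suppose that a scale $S$, with $N^{1-o(1)}\le S\le N$, satisfies*
$$
M_{>K/2}=O(S),\qquad \lim_{\lambda\to\infty}\limsup_{N\to\infty}M_{>\lambda K}/S=0 .
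$$
*Then for all fixed $\lambda_0,\varepsilon>0$ and large $N$,*
$$
\Pr\Big(\sum_{d_v\le\lambda_0K}\delta_v\ge\varepsilon S\Big)\le N^{-\varepsilon S/2}.
$$

For bounded $K$ the hypothesis holds with $S=N$, by (1). For scale-free degrees and $K\to\infty$ it holds with $S=NK^{2-\tau}$.

The proof needs two lemmas. The first bounds the entropy cost of triangles. The second separates the hubs from the rest of the graph.

#### 1. Closing links

A subgraph $H_0$ *generates* a graph $H$ if the missing links can be added one at a time, each joining two nodes that already have a common neighbor. Put
$$
\sigma(H)=\sum_{uv\in H}\frac{t_{uv}}{t_{uv}+2}.
$$
This depends only on the triangles of $H$. The random ordering argument in part (i) below is due to [10].

**Lemma 1.**

*(i) $H$ is generated by a subgraph with $X$ fewer links, for some $X\ge\sigma(H)$.*

*(ii) A given $H_0$ generates at most $(eJ)^\rho$ graphs with at most $\rho$ links and degrees at most $J$.*

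*(iii) At most $3\sigma(H)$ links of $H$ lie in triangles. Moreover, with all quantities computed in $H$,*
$$
\sigma(H)\ge\sum_v\frac{t_v+\chi_v/6}{d_v+1}.
$$

*Proof.* (i) Order the nodes at random, and call $uv$ *closing* if a common neighbor precedes both $u$ and $v$. This has probability $t_{uv}/(t_{uv}+2)$, so some order has at least $\sigma(H)$ closing links. Adding them in the order of their earlier ends shows that the other links generate $H$.

(ii) Start from $H_0$. Repeatedly take the first unexamined, unlinked pair with a common neighbor, ask whether it is a link of $H$, and add it if so. This recovers $H$. Different questions correspond to different two-link paths of $H$, so there are at most $\rho J$ questions, with at most $\rho$ positive answers. The number of possible answer lists is at most $\sum_{i\le\rho}\binom{\rho J}i\le(eJ)^\rho$.

(iii) A link in a triangle contributes at least $1/3$ to $\sigma$. Next, share each term of $\sigma$ equally between the two ends of its link. Since $t_{uv}+2\le d_v+1$ and $\sum_ut_{uv}=2t_v$, node $v$ receives at least $t_v/(d_v+1)$. If $\chi_v=1$, the graph on the neighbors of $v$ is neither empty nor complete, so some link has $1\le t_{uv}\le d_v-2$. For that link,
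$$
\frac{t_{uv}}{t_{uv}+2}-\frac{t_{uv}}{d_v+1}\ge\frac1{3(d_v+1)} ,
$$
which gives the extra term. ∎

#### 2. Cutting off the hubs

Simply cutting the graph at degree $D$ can destroy of order $DM_{>D}$ triangles. For $\tau<3$ this exceeds $N$ when $D$ is large. The next lemma uses the $k$-core peeling process [14] to find a cut for which the factor $D$ is replaced by a number $J$ that can be fixed first.

**Lemma 2.** *For every graph and all integers $1\le J\le D$ there is a set $U$, with $V_{\le J}\subseteq U\subseteq V_{\le D}$, such that*
$$
3t(U)\le\sum_{d_v\le J}t_v+\sum_{v\in U,\ d_v>J}\binom{d_v}2+JM_{>D}. \tag{3}
$$

*Proof.* Delete nodes in stages $c=J,\dots,D$. In stage $c$, keep deleting nodes of $V_{\le D}$ whose current degree is at most $c$, until none is left. Let $U_c$ be the set deleted by the end of stage $c$. Then $U_J\supseteq V_{\le J}$ and $U_D=V_{\le D}$. Let $E_c$ count the links leaving $U_c$, and put $E_{J-1}=0$.

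Consider a node $v$ deleted in stage $c$. Let it have $z_v$ neighbors deleted in earlier stages, $a_v$ neighbors deleted after it in stage $c$, and $u_v$ neighbors that survive the stage. Let it lie in $t_v'$ triangles at the start of the stage. With sums running over the nodes of stage $c$,
$$
a_v+u_v\le c,\qquad \sum_v(u_v-z_v)=E_c-E_{c-1}.
$$

Among the triangles present at the start of the stage, let $T_i$ count those with exactly $i$ nodes deleted in it. Assigning each triangle to its first deleted node gives $T_2\le\sum a_vu_v$ and $2T_1\le\sum u_v(u_v-1)$. Hence
$$
3(T_1+T_2+T_3)=\sum t'_v+T_2+2T_1\le\sum t_v'+c\sum u_v .
$$

For $c=J$ we have $z_v=0$ and $t_v'=t_v\le\binom{d_v}2$. For $c>J$, node $v$ survived the previous stage, so $d_v-z_v\ge c$ and
$$
t'_v\le\binom{d_v-z_v}2\le\binom{d_v}2-cz_v .
$$
Summing over the stages up to $c$ gives (3) for $U=U_c$, with $JM_{>D}$ replaced by
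$$
Y_c=\sum_{i=J}^c i\,(E_i-E_{i-1}).
$$

Summation by parts yields
$$
E_D=\frac{Y_D}D+\sum_{c=J}^{D-1}\Big(\frac1c-\frac1{c+1}\Big)Y_c .
$$
The coefficients are positive and sum to $1/J$. Therefore some $c$ has $Y_c\le JE_D\le JM_{>D}$. ∎

#### 3. Proof of Theorem 1

We remove part of a graph and compare it with a rebuilt version in which the nodes of degree above $K$ form cliques.

*Parameters.* Fix $j_0\ge1$ with $p_{j_0}>0$, and a small $\eta>0$. Choose $J=\lceil\lambda K\rceil$, with a constant $\lambda\ge\max(\lambda_0,j_0)$, so that $M_{>J}\le\eta S$ for large $N$. Then choose $D\ge J$, with $D=O(K)$, so that $JM_{>D}/(K+1)\le\eta S$. Fix a set $W$ of $2\lceil\eta S\rceil$ nodes of degree $j_0$. Put
$$
\delta(G)=\sum_{d_v\le J}\delta_v,\qquad
B=\sum_{d_v\le J}\frac{t_v+\chi_v/6}{d_v+1},\qquad
f_v=t_v^*\Big(\frac1{K+1}-\frac1{d_v+1}\Big).
$$

For each $G$ choose $U$ by Lemma 2, and let $U^+$ consist of its nodes of degree above $K$. Let $R$ be the set of links that touch $U^+\cup W$ or lie in a triangle inside $V_{\le J}$. Let $\rho=|R|$, and let $F$ be the graph that remains when $R$ is removed. Every link of $R$ touches $U$, so
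$$
n_\Delta(G)\le n_\Delta(F)+t(U).
$$

Apply Lemma 1(i) to the part of $R$ inside $V_{\le J}$, obtaining $X$ closing links. This part has the same triangles as the subgraph of $G$ induced on $V_{\le J}$, to which we apply Lemma 1(iii). A node with $h\ge1$ neighbors outside $V_{\le J}$ loses at most $h(d_v-1)$ triangles in that subgraph, so its term in $B$ drops by at most $h$. Thus
$$
X\ge B-\eta S,\qquad \eta S\le\rho\le3X+O(S). \tag{4}
$$
All error terms below are uniform in $G$.

*Counting the original graphs.* Fix $U$, $F$ and $X$. The residual degrees $r_v=d_v-\deg_F(v)$ sum to $2\rho$. The $\rho-X$ non-closing links of $R$ have at most $\prod(r_v+1)\le4^\rho$ possible degree sequences. By (a), each sequence has at most $M^{\rho-X}$ realizations. By Lemma 1(ii), the number of graphs $G$ is therefore at most
$$
4^\rho M^{\rho-X}(eJ)^\rho\le N^{\rho-X+o(\rho)}. \tag{5}
$$

*Rebuilding.* The nodes of $U^+\cup W$ are isolated in $F$. We complete $F$ in three steps.

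1. For each $j$, split the degree $j$ nodes of $U^+\setminus W$ into $m_j$ cliques of size $j+1$, setting aside a fixed set of at most $j$ nodes. There are at least $\prod_j(m_j!)^j$ ways to do this. Using $m!\ge y^me^{-y}$ with $y=S/D^2$, this is at least $N^{\sum_j jm_j-o(\rho)}$.

2. Attach the residual stubs outside $U$ to distinct nodes of $W$, in one fixed way. There are at most $M_{>J}\le\eta S$ such stubs.

3. Join the remaining $2\ell$ stubs by a simple graph avoiding $F$. They all lie in $U\subseteq V_{\le D}$, and the unused nodes of $W$ ensure $2\ell\ge\eta S$. By (b), there are $N^{(1-o(1))\ell}$ choices.

We have $\ell\ge\rho-\sum_j m_j\binom{j+1}2-\eta S$. Each clique therefore changes the exponent of $N$ in the total weight by
$$
\frac3{K+1}\binom{j+1}3+j-\binom{j+1}2 ,
$$
which is the sum of $f_v$ over its nodes. The nodes of $W$ contribute at most $j_0^2|W|$ to $\sum_{v\in U}f_v$, and the nodes set aside contribute at most $D^4=o(S)$. So the completions of $F$ have total weight at least
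$$
e^{\beta n_\Delta(F)}\,N^{\rho+\sum_{v\in U}f_v-C_0\eta S-o(\rho)}, \tag{6}
$$
where $C_0$ depends only on $j_0$.

*Comparison.* Fix $(U,\rho,X)$. A rebuilt graph contains at most $\binom L\rho=N^{o(\rho)}$ possible graphs $F$. Summing (6) over $F$ thus gives a lower bound on $Z$, up to this factor. By (4), all the $o(\rho)$ terms together are at most $\theta(X+S)$, for some $\theta=\theta_N\to0$.

From (5) and (6), the graphs with this triple and with $\delta(G)\ge\varepsilon S$ have probability at most $N^\Lambda$, where
$$
\Lambda=\max_G\Big[\frac{3t(U)}{K+1}-(1-\theta)X-\sum_{v\in U}f_v\Big]+C_0\eta S+o(S)
$$
and the maximum runs over those graphs.

The definitions give
$$
\frac{t_v}{K+1}-\frac{t_v+\chi_v/6}{d_v+1}=f_v-\delta_v .
$$
For $d_v>J$ we also have $\binom{d_v}2/(K+1)\le f_v+d_v/2$. Hence (3) implies
$$
\frac{3t(U)}{K+1}-B\le\sum_{v\in U}f_v-\delta(G)+\tfrac32\eta S .
$$

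The term of $B$ at $v$ is at most $4\delta_v$ if $d_v\le K/2$, and at most $d_v/2$ otherwise. So $B\le4\delta(G)+O(S)$. Together with (4), this gives
$$
\Lambda\le-(1-4\theta)\varepsilon S+(C_0+\tfrac52)\eta S+o(S).
$$
There are at most $2^{M_{>J}}(L+1)^2=N^{o(S)}$ triples. Taking $\eta$ small proves the theorem. ∎

### B. The cluster cores

Suppose first that $K\to k_0\in(1,\infty)$, so that $\beta$ is proportional to $\ln N$. Call a node *defective* in any of three cases:

- it has degree above $k_0$ and is not in an isolated clique;
- it has degree below $k_0$ and is in a triangle;
- it is in a triangle but not in an isolated clique.

**Corollary 1.** *For each $\varepsilon>0$ there is $c>0$ such that, for large $N$, the defective nodes have total degree at most $\varepsilon N$ with probability at least $1-N^{-cN}$.*

*Proof.* By (1) it suffices to bound the number of defective nodes in $V_{\le J}$ for each fixed $J$. If $\chi_v=1$, or if $d_v\ne k_0$ and $t_v\ne t_v^*$, then $\delta_v$ is bounded below by a positive constant. Theorem 1 with $S=N$ makes these nodes an arbitrarily small fraction of all nodes.

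Any other defective node $v$ forms a clique with its $d_v\ge2$ neighbors, and this clique is not isolated. Some neighbor $u$ has a link leaving the clique, so $\chi_u=1$. For any $J'$, the number of such $v$ is at most
$$
M_{>J'}+J'\sum_{d_u\le J'}\chi_u .
$$
Take $J'$ large and apply Theorem 1 again. ∎

For non-integer $k_0$, the mean local clustering thus tends to $\sum_{j>k_0}p_j$. As a function of $\beta/\ln N$ it is a staircase, with a step at $3/(k+1)$ for each degree $k\ge2$ with $p_k>0$.

For scale-free degrees, cores are present at much smaller $\beta$.

**Corollary 2.** *Let the degrees be scale-free with any $\tau>2$, and let $N^{-o(1)}\le\beta\ll\ln N$. Fix $0<a<a'$. The mean local clustering of the nodes with $aK\le d_v\le a'K$ tends in probability to $1$ if $a>1$, and to $0$ if $a'<1$. If $\tau>3$, then in probability*
$$
n_\Delta\sim\frac{AN}{6(\tau-3)}\Big(\frac{\beta}{3\ln N}\Big)^{\tau-3}. \tag{7}
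$$

*Proof.* Take $S=NK^{2-\tau}$. Theorem 1 shows that, for fixed $\varepsilon$ and $\lambda$, the sum of $|t_v-t^*_v|$ over nodes with $d_v\le\lambda K$ and $|d_v-K|\ge\varepsilon K$ is $o(KS)$ in probability. There are of order $S/K$ nodes with $aK\le d_v\le a'K$, each with $\binom{d_v}2$ of order $K^2$. This proves the first claim.

For $\tau>3$, the omitted nodes have $\sum d_v^2=O(\varepsilon+\lambda^{3-\tau})KS$. Hence $n_\Delta\sim\frac13\sum_{d_v>K}\binom{d_v}2$, which is (7). ∎

### C. The equation of state of a step

On the scale of $\beta/\ln N$ every step is a jump. To decide its order we must examine changes of $\beta$ of order one.

Fix $k\ge2$ with $p_k>0$. Let $x_N$ be the fraction of degree $k$ nodes that lie in isolated cliques, and define
$$
q=\frac{kp_k}{\sum_{j\le k}jp_j},\qquad
z_N=e^{\beta\binom{k+1}3}\,\frac{(k!\,n_k)^k}{(M_{\le k})^{k(k+1)/2}} .
$$
Thus $q$ is the share of degree $k$ among the stubs that have not already condensed. The fugacity $z_N$ is of order one exactly when $\beta=3\ln N/(k+1)+O(1)$. For $0\le x\le1$ put
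$$
I(x)=x\ln x+(k+1)(1-x)\ln(1-x)-\frac{k(k+1)}{2q}(1-qx)\ln(1-qx)-x\Big[\ln z+\binom k2\Big].
$$

**Theorem 2.** *Assume (1), and let $z_N\to z\in(0,\infty)$. For every interval $\mathcal I\subseteq[0,1]$ of positive length,*
$$
\lim_{N\to\infty}\frac1N\ln\Pr(x_N\in\mathcal I)=-\frac{p_k}{k+1}\Big[\inf_{\mathcal I}I-\min_{[0,1]}I\Big]. \tag{8}
$$
*In particular, $x_N$ concentrates on the minimizers of $I$. An interior minimizer satisfies*
$$
z=\zeta(x):=\frac{x\,(1-qx)^{k(k+1)/2}}{(1-x)^{k+1}} . \tag{9}
$$

*Proof.* Define the *skeleton* $F$ of a graph to consist of the links that touch a node of degree above $k$, together with the links of all triangles outside isolated $(k+1)$-cliques.

Every skeleton link with an end in $V_{\le k}$ touches a defective node, where $k_0=k$. By Corollary 1 we can choose $\varepsilon_N\to0$ so slowly that there are at most $\varepsilon_NN$ such links, except with a probability smaller than every exponential in $N$. Call the graphs with this property, and their skeletons, *good*.

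Fix a good $F$. Its residual degrees $r_v$ are supported on $V_{\le k}$ and sum to $M'=M_{\le k}-o(N)$. It leaves $n'=n_k-o(N)$ nodes of degree $k$ untouched.

A graph with skeleton $F$ and $m$ isolated $(k+1)$-cliques has exactly $n_\Delta(F)+m\binom{k+1}3$ triangles. Choosing the cliques and then applying (a), we see that such graphs have total weight at most
$$
w_F(m)=e^{\beta n_\Delta(F)+\beta m\binom{k+1}3}\,
\frac{n'!}{(n'-(k+1)m)!\;m!\;[(k+1)!]^m}\,
\frac{(M'-k(k+1)m-1)!!\;(k!)^{(k+1)m}}{\prod_vr_v!}.
$$
Put $x=(k+1)m/n_k$. In $w_F(m)/w_F(0)$ the terms of order $m\ln N$ cancel, because $z_N$ converges. Stirling's formula gives, uniformly in $F$ and $m$,
$$
\ln\frac{w_F(m)}{w_F(0)}=-\frac{n_k}{k+1}I(x)+o(N). \tag{10}
$$

For a matching lower bound, fix $x<1$. Add $m=\lfloor xn_k/(k+1)\rfloor$ cliques on untouched nodes, and pair the remaining stubs uniformly. By (c), the pairing is simple and triangle-free with probability bounded below. It repeats one of the $o(N)$ links of $F$ inside $V_{\le k}$ with probability $o(1)$. Since $\beta>0$, the resulting graphs have total weight at least a constant times $w_F(m)$. They have $x_N=x+o(1)$, because any additional isolated $(k+1)$-clique must use a link of $F$.

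A graph arises in this way from at most $\sum_{i\le\varepsilon_NN}\binom Li=e^{o(N)}$ good skeletons, since only their links inside $V_{\le k}$ can differ. Given $F$, the added cliques are determined by the graph.

Now sum both bounds over good $F$, and put $Z'=\sum_Fw_F(0)$. By (10) and the continuity of $I$, the expression
$$
Z'\exp\Big[-\frac{n_k}{k+1}\inf_{\mathcal I}I+o(N)\Big]
$$
bounds from above the weight of good graphs with $x_N\in\mathcal I$, and from below the weight of all graphs with $x_N\in\mathcal I$. The case $\mathcal I=[0,1]$ determines $Z$, and (8) follows. Finally, $I'(x)=\ln[\zeta(x)/z]$, which gives (9). ∎

The hubs enter only through $Z'$, which cancels. For small $x$, Eq. (9) reduces to $x\approx z$, the exponential growth predicted in [9]. The other two factors describe competing effects. Forming cliques depletes the free nodes of degree $k$, which hinders further cliques. It also depletes the free stubs, which makes it easier for the remaining nodes to find one another.

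### D. The order of a step

We call a step *first order* if the limit of $x_N$ is discontinuous as a function of $z$.

**Theorem 3.** *Step $k$ is first order if and only if*
$$
q>q_c(k)=\frac{2k}{\big(k+1-\sqrt{k-1}\big)^2}. \tag{11}
$$
*In that case there is exactly one jump. Otherwise the limit of $x_N$ is continuous in $z$.*

*Proof.* We have $I''(x)=Q(x)/[x(1-x)(1-qx)]$, where
$$
Q(x)=(1+kx)(1-qx)-\binom{k+1}2qx(1-x)
=1-\Big[\frac{k^2+k+2}2\,q-k\Big]x+\binom k2qx^2 .
$$
For $0<x<1$, $Q(x)$ is strictly decreasing in $q$. At $q=q_c(k)$ it is a perfect square:
$$
Q(x)=(1-x/x_c)^2,\qquad x_c=\frac{k+1-\sqrt{k-1}}{k\sqrt{k-1}} .
$$
Here $x_c<1$ for $k\ge3$, while $q_c=x_c=1$ for $k=2$.

If $q\le q_c$, then $I$ is strictly convex. Its minimizer is unique and continuous in $z$.

If $q>q_c$, then $Q(0)>0$, $Q(x_c)<0$ and $Q(1)\ge0$. So $Q$ has roots $0<x_1<x_2\le1$. The function $I$ is strictly concave between them and strictly convex on either side. Its global minimum is therefore attained in $[0,x_1]$ or in $[x_2,1]$. The minimum over the second set, minus the minimum over the first, is continuous in $\ln z$ and decreases with slope at most $-(x_2-x_1)$. It vanishes exactly once, and there the minimizer jumps by at least $x_2-x_1$. ∎

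For $k\ge3$, the point $q=q_c$ is a critical point of mean-field type. Since $I''$ has a double zero there, $|x-x_c|$ grows as the cube root of the distance in $\beta$.

*Regular graphs* have $q=1$. The step is first order precisely for $k\ge3$, as observed in [4]. For $k=2$ we get $x=\min(z,1)$ with $z=e^\beta/2N$, in agreement with the formula $n_\Delta\approx e^\beta/6$ of [4].

*Power laws.* If $jp_j$ is non-increasing for $j\ge1$, then $q\le1/k<2/k\le q_c(k)$. Thus a pure power law starting at degree 1 has no first order step. In contrast, a minimum degree $k\ge3$ with $p_k>0$ always gives one, since $q=1$ there.

*Erdős–Rényi degrees.* For a Poisson distribution of mean $c$, the shares satisfy
$$
q_1=1,\qquad q_{k+1}=\frac{cq_k}{k+cq_k},
$$
and they increase with $c$. Table I compares them with (11) at $c=9$.

| $k$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|
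| $q_c(k)$ | .897 | .749 | .625 | .529 | .454 | .396 | .350 | .313 | .282 |
| $q_k$ | .802 | .706 | .614 | .525 | .441 | .362 | .289 | .224 | .168 |

*Table I. Critical shares, and the shares of the Poisson distribution of mean 9.*

For $k\ge11$ the recursion gives $(k+1)q_{k+1}\le9(k+1)k^{-2}\cdot kq_k\le kq_k$. Hence $kq_k\le11q_{11}<2\le kq_c(k)$. So **for mean degree at most 9, no step is first order**. This includes the mean degree 5 used in [4]. At $c=10$, however, $q_6=0.564>q_c(6)$. First order steps therefore first appear at a mean degree between 9 and 10.

### E. Hysteresis

Two different mechanisms slow down the rewiring.

**Corollary 3.**

*(i) In Theorem 2, let $q>q_c(k)$ and $\zeta(x_2)<z<\zeta(x_1)$, with $\zeta(1)=0$ if $q=1$. Then $I$ has two local minima $x_\pm$, separated by a maximum $x_0$. Started from equilibrium conditioned on the side of $x_0$ containing $x_\pm$, the chain stays on that side, with probability tending to one, for at least*
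$$
\exp\Big\{\frac{Np_k}{k+1}\big[I(x_0)-I(x_\pm)\big]-o(N)\Big\}
$$
*steps.*

*(ii) Let $\beta=b\ln N$ with fixed $0<b<3/2$, and suppose infinitely many $p_j$ are positive. Then the mixing time exceeds every power of $N$, even from a typical equilibrium graph.*

*Proof.* (i) The shape of $I$ follows from $I'=\ln(\zeta/z)$. A swap changes the number of isolated cliques by at most two. To change sides, the chain must therefore visit the set $\Gamma$ of graphs with $x_N$ within $O(1/N)$ of $x_0$. By stationarity, the conditional probability of a visit within $T$ steps is at most $(T+1)\Pr(\Gamma)/\Pr(\text{side})$. Now apply (8).

(ii) Fix $j>3/b-1$ with $p_j>0$. By Corollary 1, a typical graph has almost all its degree $j$ nodes in isolated cliques. Swapping two links of one such clique creates a double link. Swapping one of its links with an outside link destroys at least $j-1$ triangles and creates none. (This bottleneck was noted for regular graphs in [11].)

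Consequently all these cliques survive for any $o(N^{b(j-1)})$ steps, with probability tending to one. By symmetry among the degree $j$ nodes, any one specified clique has vanishing equilibrium probability. The chain is therefore still far from equilibrium, and $j$ can be taken arbitrarily large. ∎

Part (ii) applies to Erdős–Rényi degrees of any mean. Frozen cores are thus not evidence of a first order transition: they occur even when every step is continuous.

### F. Triangle conserving null models

The model of Milo *et al.* [3] uses weights $e^{-\gamma|n_\Delta-T|}$ with a target $T$. Assume in addition to (1) that $N^{-1}\sum_v d_v^2\to\sum_j j^2p_j<\infty$. Any limiting triangle density strictly between zero and the maximum can be written as
$$
\lim\frac TN=\frac16\Big[\sum_{j>k}j(j-1)p_j+x\,k(k-1)p_k\Big], \tag{12}
$$
with $k\ge2$, $p_k>0$ and $0\le x\le1$.

**Corollary 4.** *Let $\gamma=g\ln N$ with fixed $g>3/(k+1)$. Then, in probability in this model, the defective nodes (with $k_0=k$) have total degree $o(N)$, and $x_N\to x$.*

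*Proof.* Compare with the BRM at $\beta=b\ln N$, where $b=3/(k+1)$. Up to a constant, the ratio of the weights is
$$
\phi=e^{-\beta(n_\Delta-T)-\gamma|n_\Delta-T|}\le N^{-(g-b)|n_\Delta-T|}\le1 .
$$
When the defective nodes have total degree $o(N)$, the density $n_\Delta/N$ equals the right side of (12) with $x_N$ in place of $x$, up to $o(1)$.

By Corollary 1 and Theorem 2, the event $|n_\Delta-T|\le\eta N$ has BRM probability at least $e^{-O(N)}$, for every $\eta>0$. So the BRM average of $\phi$ is at least $N^{-o(N)}$. Events of BRM probability at most $N^{-cN}$ therefore remain negligible after reweighting, as does the event $|n_\Delta-T|>\varepsilon N$. ∎

A target number of triangles therefore selects a point on the staircase, and the graphs have the same cores as in the BRM.

## IV. Conclusion

For every degree distribution of finite mean, a triangle bias acts through a degree threshold. Almost all nodes above it condense into cliques, and almost all nodes below it stay unclustered. This explains the multiple jumps and cluster cores reported in [4], and proves the descending order predicted in [9] without any bound on the degrees.

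The steps are not all first order. Each obeys the equation of state (9), and its order is decided by the single inequality (11). Heterogeneity lowers the share of each degree and can remove the discontinuity altogether. It does not restore ergodicity, since the cores of high degree remain frozen. Neither the BRM nor its triangle conserving variant gives a null model with evenly spread clustering.

Our results are asymptotic. Neighboring steps are separated by about $3\ln N/k^2$ in $\beta$, and they may overlap at the sizes used in simulations. Theorems 2 and 3 concern fixed $k$, and do not determine the order of the earliest jumps, in which the few largest hubs join one another. Describing those jumps, and finding upper bounds to match the relaxation times of Sec. III.E, remain open problems.
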